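\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\baselineskip=17pt

\title[Diameters modulo prime powers]
{On the diameter of special linear groups modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be a prime number. We prove that every connected Cayley graph of
$\SL_2(\Z/p^n\Z)$ has diameter $O_p(n^{1.092})$. For $p$ in a set of primes of
density one, we get the bound $O((\log p^n)^{1.092})$, uniformly in $p$, in $n$
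and in the generators. We also treat $\SL_d$ for $d\ge3$. Our exponents are
smaller than those which the Solovay--Kitaev method derives from the best known
words. Whether the exponent $1$ is admissible remains open.
\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $d\ge2$ is an integer and $p$ is a prime number. The
diameter of a finite group with respect to a generating set $S$ is the least
integer $\ell$ such that every element is a product of at most $\ell$ elements
of $S\cup S^{-1}$. For $q\ge2$, we let $D_d(q)$ be the largest diameter of
$\SL_d(\Z/q\Z)$, as $S$ runs through all its generating sets. Since $d^2-d$
elementary matrices generate this group, counting words gives
\begin{equation}\label{eq:lower}
D_d(q)\gg_d\log q .
\end{equation}

If $S$ is the reduction of a fixed finite set generating a Zariski dense
subgroup of $\SL_d(\Z)$, then the diameter is $O_S(\log q)$, by the expansion
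theorems of Bourgain and Gamburd \cite{BG} and Bourgain and Varj\'u \cite{BV}.
The proofs use the fact that a non-zero integer of size $e^{\ell}$ has $p$-adic
valuation $O(\ell)$. This is of no help for an arbitrary generating set, whose
lifts to $\SL_d(\Z)$ may all have very large entries. It is an open problem,
related to the questions of Lubotzky and Weiss \cite{LW} on the dependence of
expansion on the generators, to decide whether
\begin{equation}\label{eq:problem}
D_d(p^n)\ll_{d,p}n .
\end{equation}

Gamburd and Shahshahani \cite{GS} brought to this question the Solovay--Kitaev
method from quantum computation. Dinai \cite{Di1} proved, for $p>d$, that
$D_d(p^n)\ll_{d,p,\alpha}n^{\alpha}$ for every $\alpha>3$ if $d=2$, and for every
$\alpha>4$ if $d\ge3$. See \cite{Di2,Bra} for other families of groups. At the
opposite end, Helfgott \cite{He} for $d=2$, and Breuillard, Green and Tao
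\cite{BGT} and Pyber and Szab\'o \cite{PS} in general, showed that
\begin{equation}\label{eq:helfgott}
D_d(p)\ll_d(\log p)^{c(d)}
\end{equation}
for some $c(d)$. Breuillard and Gamburd \cite{BrG} found a set $\mathcal P$ of
primes, of density one, such that all the connected Cayley graphs of
$\SL_2(\F_p)$ with $p\in\mathcal P$ form a family of expanders. Consequently,
\begin{equation}\label{eq:density}
D_2(p)\ll\log p\qquad(p\in\mathcal P).
\end{equation}

For compact Lie groups, Kuperberg \cite{Ku} showed that the exponent in the
Solovay--Kitaev method is governed by short words which vanish to a high order.
Let $w$ be a non-trivial element, of length $|w|$, of the free group on two
letters. We denote by $r_d(w)$ the order of vanishing at $(1,1)$ of the map
$(x,y)\mapsto w(x,y)-1$ on $\SL_d(\C)^2$. It is finite, because $\SL_d(\C)$ is
connected and contains a free group of rank two. Let $\lambda$ be the real root
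of $T^3-T^2-T-1$, let $\varphi=(1+\sqrt5)/2$, and put
\[
\tau_2=\frac{\log2}{\log\lambda}=1.1374\ldots,\qquad
\tau_d=\frac{\log2}{\log\varphi}=1.4404\ldots\quad(d\ge3).
\]
There are non-trivial words $w$, with $r_d(w)$ arbitrarily large, such that
\begin{equation}\label{eq:words}
|w|\ll r_d(w)^{\tau_d}.
\end{equation}
For $d\ge3$, this follows from the work of Elkasapy \cite{El}, who constructed
non-trivial words of length $O(r^{\log2/\log\varphi})$ in the $r$-th term of the
lower central series; such words satisfy $r_d(w)\ge r$. For $d=2$, it is due to
Yehuda \cite{Ye}, and we include a short proof at the end of the paper. As a
result, any dense subgroup of $\SU(d)$ with a finite set of generators
approximates every element to $n$ bits by a word of length $O(n^{\alpha})$, for
every $\alpha>\tau_d$; see \cite{Ku,Ye}.

The exponent $\tau_d$ is thus what one expects from carrying the Solovay--Kitaev
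method, in its present state, over to $\SL_d(\Z/p^n\Z)$. Our aim is to go below
$\tau_d$ for every $d\ge2$, with an explicit dependence on $p$.

\section{Main results}

We put
\[
t=d^2-d,\qquad \alpha_d=1+\frac{t}{t+1}\,(\tau_d-1).
\]
Thus $\alpha_2=1.0916\ldots$, $\alpha_3=1.3775\ldots$, and $1<\alpha_d<\tau_d$
for every $d$.

\begin{thm}\label{main}
Let $d\ge2$ and $\alpha>\alpha_d$. For every prime $p$ and every $n\ge1$, we have
\[
D_d(p^n)\ll_{d,\alpha}\frac{D_d(p)}{\log p}\,(\log p^n)^{\alpha}.
\]
In particular, $D_2(p^n)\ll_p n^{1.092}$ and $D_3(p^n)\ll_p n^{1.378}$.
\end{thm}

Theorem \ref{main} falls short of \eqref{eq:problem}, which we do not settle. It
replaces Dinai's exponents $3$ and $4$ by $\alpha_d$, and it puts no restriction
on $p$. Unlike the arguments of \cite{Di1,Ku}, its proof does not supply a fast
algorithm for finding the short words.

To state the three results on which it rests, we need some notation. Let
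$G=\SL_d(\Z_p)$. The \emph{level} $v(g)$ of $g\in G$ is the supremum of the
integers $m\ge0$ such that $g\equiv1\pmod{p^m}$, and $G_m$ is the subgroup of
elements of level at least $m$. Let $S$ be a finite subset of $G$, let $\Gamma$
be the group which it generates, and let $|\gamma|$ be the length of
$\gamma\in\Gamma$ with respect to $S\cup S^{-1}$. We write $\ell(m)$ for the
diameter of $G/G_m=\SL_d(\Z/p^m\Z)$ with respect to the image of $S$, with
$\ell(m)=\infty$ if this image does not generate. The function $\ell$ is
non-decreasing. Finally, we set
\[
N=4(d^2-1).
\]
No constant below depends on $p$ or on $S$.

The box principle produces short words of high level. The first statement
provides one whose level is, in addition, not too high.

\begin{thm}\label{gap}
Let $\kappa>t+1$. There are $k$ and $C_0\ge1$, depending only on $d$ and
$\kappa$, with the following property. If $\ell(k)$ is finite, then, for every
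integer $m\ge1$, some $\gamma\in\Gamma$ satisfies
\[
|\gamma|\le C_0\,m\log p,\qquad
m\log p\le v(\gamma)\log p\le C_0\,(m\log p)^{\kappa}.
\]
\end{thm}

This is the source of the gain over $\tau_d$. The idea of combining the uniform
Tits alternative with an effective Nullstellensatz is Breuillard's
\cite[Corollaries 1.7 and 1.9]{Br}. In order to get a small explicit exponent, we
apply it to two conjugate elements of $\Gamma$. Up to simultaneous conjugation,
such a pair depends on only $t$ parameters.

The next two statements raise the level of an element, and convert elements of
known level into bounds for $\ell$. They follow the plan used by Kuperberg
\cite{Ku} for Lie groups.

\begin{thm}\label{raise}
Let $w$ be a non-trivial word and $r=r_d(w)$. Let $k$ be sufficiently large in
terms of $d$ and $w$, and assume that $\ell(k)$ is finite. If $\gamma\in\Gamma$
has finite level $m\ge k$, then some $\gamma'\in\Gamma$ satisfies
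\[
|\gamma'|\le N|w|\bigl(|\gamma|+2\ell(k)\bigr),\qquad rm\le v(\gamma')<rm+k .
\]
\end{thm}

\begin{thm}\label{cover}
If $k\ge1$ and $\ell(k)$ is finite, then
\begin{equation}\label{eq:base}
\ell(k)\ll_{d,k}\ell(1).
\end{equation}
Furthermore, let $J\ge3$ be an integer and let $k$ be sufficiently large in terms
of $d$ and $J$. If $\gamma\in\Gamma$ has finite level $m\ge k$, then
\begin{equation}\label{eq:cover}
\ell(Jm)\le 3NJ\,\ell(3m)+C_1\bigl(|\gamma|+\ell(k)\bigr),
\end{equation}
where $C_1$ depends only on $d$ and $J$.
\end{thm}

We end this section with two cases in which the factor $D_d(p)/\log p$ can be
dropped from Theorem \ref{main}.

\begin{cor}
There is a set $\mathcal P$ of primes, of density one, such that
\[
D_2(p^n)\ll(\log p^n)^{1.092}\qquad(p\in\mathcal P,\ n\ge1).
\]
For $d\ge2$ and $\alpha>\alpha_d$, there is $A=A(d,\alpha)$ such that
$D_d(p^n)\ll_{d,\alpha}(\log p^n)^{\alpha}$ for every prime $p$ and every
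$n\ge(\log p)^A$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{main} and \eqref{eq:density}. For
the second one, apply Theorem \ref{main} with an exponent $\alpha'$ in
$(\alpha_d,\alpha)$ and put $A=c(d)/(\alpha-\alpha')$. By \eqref{eq:helfgott}, we
then have $D_d(p)\ll_d n^{\alpha-\alpha'}$.
\end{proof}

\section{Proofs}

We begin by deducing the main theorem from the three others. As usual, $E_{ij}$
denotes the matrix whose only non-zero entry is a $1$ in position $(i,j)$.

\begin{proof}[Proof of Theorem \ref{main}]
The implied constants in this proof depend only on $d$ and $\alpha$. Since
$\alpha_d=\tau_d-(\tau_d-1)/(t+1)$, we can choose $\tau>\tau_d$ and $\kappa>t+1$
such that
\[
\alpha=\tau-\frac{\tau-1}{\kappa}.
\]
By \eqref{eq:words}, there is a non-trivial word $w$ for which $r=r_d(w)$
satisfies $r\ge2$ and $3N|w|\le r^{\tau}$. As $\alpha>1$, there is an integer
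$J>6(r+1)$ with
\begin{equation}\label{eq:J}
3NJ\Bigl(\frac{6(r+1)}{J}\Bigr)^{\alpha}\le\frac12 .
\end{equation}
We fix $k$ so large that Theorems \ref{gap}, \ref{raise} and \ref{cover} apply
to $\kappa$, $w$ and $J$, respectively.

Take a generating set of $\SL_d(\Z/p^n\Z)$ and lift it to a finite subset $S$ of
$G$. We have to bound $\ell(n)$. If $n\le Jk$, then \eqref{eq:base} gives
$\ell(n)\ll D_d(p)$, which is enough. We therefore assume that $n>Jk$, and we put
\[
\theta=\max\Bigl\{1,\frac{\ell(Jk)}{\log p}\Bigr\}.
\]
By \eqref{eq:lower} and \eqref{eq:base}, we have $\theta\ll D_d(p)/\log p$.

We claim that, for every integer $M\ge k$, there is $\gamma\in\Gamma$ with
\begin{equation}\label{eq:claim}
M\le v(\gamma)\le(r+1)M,\qquad |\gamma|\ll\theta\,(M\log p)^{\alpha}.
\end{equation}
Put $X=M\log p$. We first find an integer $m$ and $\gamma_0\in\Gamma$ such that
\begin{equation}\label{eq:start}
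k\le m\le v(\gamma_0)\le M,\qquad
|\gamma_0|\le C_0\,\theta\,m\log p,\qquad m\log p\gg X^{1/\kappa}.
\end{equation}
If $(X/C_0)^{1/\kappa}\ge k\log p$, we take for $m$ the integer part of
$(X/C_0)^{1/\kappa}/\log p$, and $\gamma_0$ is given by Theorem \ref{gap}.
Otherwise, we take $m=k$ and an element $\gamma_0$ congruent to $1+p^kE_{12}$
modulo $p^{k+1}$, of length at most $\ell(k+1)\le\theta\log p$.

Set $B=C_0\,\theta\,m\log p$, so that $B\ge\ell(k)$. Repeated use of Theorem
\ref{raise} gives elements $\gamma_1,\gamma_2,\ldots$ of $\Gamma$ with
\[
|\gamma_i|\le r^{i\tau}B,\qquad
r\,v(\gamma_{i-1})\le v(\gamma_i)\le(r+1)\,v(\gamma_{i-1}).
\]
Let $i\ge0$ be the least index such that $v(\gamma_i)\ge M$. Then
$r^im\le v(\gamma_i)\le(r+1)M$, and \eqref{eq:start} yields
\[
|\gamma_i|\ll B\,(M/m)^{\tau}\ll\theta\,X^{\tau}(m\log p)^{1-\tau}
\ll\theta\,X^{\alpha}.
\]
This proves \eqref{eq:claim}.

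We now show by induction on $h\ge1$ that
\begin{equation}\label{eq:induction}
\ell(h)\le C\,\theta\,(h\log p)^{\alpha},
\end{equation}
where $C$ is sufficiently large in terms of $d$ and $\alpha$. For $h\le Jk$, this
holds because $\ell(h)\le\theta\log p$. Let $h>Jk$ and $M=\lceil h/J\rceil$, so
that $k\le M\le2h/J$. Take $\gamma$ as in \eqref{eq:claim}. Then
\[
Jv(\gamma)\ge h,\qquad 3v(\gamma)\le\frac{6(r+1)}{J}\,h<h .
\]
We infer from \eqref{eq:cover}, the induction hypothesis and \eqref{eq:J} that
\[
\ell(h)\le\frac C2\,\theta\,(h\log p)^{\alpha}
+O\bigl(\theta\,(h\log p)^{\alpha}\bigr),
\]
with an implied constant independent of $C$. This gives \eqref{eq:induction},
and the case $h=n$ is the theorem.
\end{proof}

Theorems \ref{raise} and \ref{cover} both rely on the following lemma.

\begin{lem}\label{span}
Let $\gamma\in\Gamma$ have finite level $m$. Let $1\le s\le m$ be such that
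$\ell(s)$ is finite, and let $Y\in2d\,\sld(\Z_p)$. Then some $\gamma'\in\Gamma$
satisfies
\[
\gamma'\equiv1+p^mY\pmod{p^{m+s}},\qquad
|\gamma'|\le N\bigl(|\gamma|+2\ell(s)\bigr).
\]
\end{lem}

\begin{proof}
Since $\det\gamma=1$, we have $\gamma\equiv1+p^mX\pmod{p^{2m}}$ for some
$X\in\sld(\Z_p)$ which is non-zero modulo $p$. Let $I$ be the ideal of $\Z_p$
generated by the off-diagonal entries of all the conjugates of $X$ under $G$. For
$i\ne j$, the $(j,i)$ entry of $(1+E_{ji})X(1-E_{ji})$ is
$X_{ji}-X_{ij}+X_{ii}-X_{jj}$. Hence $I$ contains $X_{ii}-X_{jj}$, and also
$dX_{ii}=\sum_j(X_{ii}-X_{jj})$. It thus contains every entry of $dX$, and so it
contains $d$. Therefore, some conjugate $X'$ of $X$ has an off-diagonal entry
$X'_{ji}$ which divides $d$ in $\Z_p$.

Put $E=E_{ij}$ and, for $z\in\Z_p$,
\[
X'(z)=(1+zE)X'(1-zE)=X'+z(EX'-X'E)-z^2X'_{ji}E .
\]
The identity
\[
X'(z)+X'(1)-X'(z+1)-X'(0)=2zX'_{ji}E
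\]
shows that every element of $2d\,\Z_pE$ is a sum of four conjugates of $\pm X$.
The matrices $E_{ab}$ with $a\ne b$, together with
$(1+E_{a+1,a})E_{a,a+1}(1-E_{a+1,a})$ for $1\le a<d$, form a basis of
$\sld(\Z_p)$, and each of them is conjugate under $G$ to $\pm E$. Consequently,
\[
Y=\sum_{\nu=1}^N\epsilon_\nu\,g_\nu Xg_\nu^{-1},\qquad
\epsilon_\nu=\pm1,\quad g_\nu\in G .
\]
Choose $h_\nu\in\Gamma$ congruent to $g_\nu$ modulo $p^s$, with
$|h_\nu|\le\ell(s)$. The product of the elements
$h_\nu\gamma^{\epsilon_\nu}h_\nu^{-1}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raise}]
For a matrix $X$ of trace zero, put
\[
\phi(X)=1+X+\frac{1-\det(1+X)}{\mu(X)}\,E_{dd},
\]
where $\mu(X)$ is the $(d,d)$ cofactor of $1+X$. Then $\det\phi(X)=1$. As
$\mu(0)=1$, the entries of $\phi(X)-1-X$ are power series with integer
coefficients, of order at least two. The map $\phi$ is a chart of $\SL_d(\C)$ at
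the identity. Moreover, every $g\in G_1$ is equal to $\phi(X)$, where
$X\in p\,\sld(\Z_p)$ agrees with $g-1$ outside the position $(d,d)$. We have an
expansion
\[
w(\phi(X),\phi(Y))=1+\sum_{i\ge r}W_i(X,Y),\qquad W_r\ne0,
\]
in which the entries of $W_i$ are forms of degree $i$ with integer coefficients.
It is valid for $X,Y$ in $p\,\sld(\Z_p)$.

Fix $X_0,Y_0$ in $2d\,\sld(\Z)$ with $W_r(X_0,Y_0)\ne0$, and let $k$ be such that
$2^k$ exceeds the absolute values of the entries of this matrix. Then
$W_r(X_0,Y_0)$ is non-zero modulo $p^k$, whatever the prime $p$. By Lemma
\ref{span}, there are elements
\[
\gamma_1=\phi(p^mX),\quad\gamma_2=\phi(p^mY),\qquad
X\equiv X_0,\quad Y\equiv Y_0\pmod{p^k},
\]
of $\Gamma$, each of length at most $N(|\gamma|+2\ell(k))$. Since $m\ge k$, we get
\[
w(\gamma_1,\gamma_2)\equiv1+p^{rm}W_r(X_0,Y_0)\pmod{p^{rm+k}},
\]
and we may take $\gamma'=w(\gamma_1,\gamma_2)$.
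\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
If $p$ divides $2d$, then the order of $G/G_k$ is bounded in terms of $d$ and
$k$, and \eqref{eq:base} is clear. Otherwise, let $1\le m<k$. By Schreier's lemma,
$G_m/G_{m+1}$ is generated by the images of elements of $\Gamma$ of length at
most $2\ell(m)+1$. One of them has level $m$, and Lemma \ref{span} with $s=1$
gives
\[
\ell(m+1)\le\ell(m)+N\bigl(2\ell(m)+1+2\ell(1)\bigr).
\]
This implies \eqref{eq:base}.

For \eqref{eq:cover}, we may assume that $\ell(3m)$ is finite. Define words by
$c_1=y$ and $c_{j+1}=xc_jx^{-1}c_j^{-1}$. The lowest term of
$c_j(\phi(X),\phi(Y))-1$ is $(\operatorname{ad}X)^{j-1}Y$, which does not vanish
identically, so $r_d(c_j)=j$. Let $k'$ be such that Theorem \ref{raise} applies
to $c_2,\ldots,c_{J-1}$ with $k'$ in place of $k$, and assume that $k\ge k'+2d$.
For $2\le j<J$, we get $\gamma_j\in\Gamma$, of level $m_j$, with
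\[
|\gamma_j|\ll_{d,J}|\gamma|+\ell(k),\qquad jm\le m_j<jm+k' .
\]
Put $n_j=jm+k'+2d$ for $2\le j\le J$, so that $jm\le n_j\le(j+1)m$.

Let $2\le j<J$ and $g\in G_{n_j}$. Since $n_j-m_j\ge2d$, we have
$g\equiv1+p^{m_j}Y\pmod{p^{2n_j}}$ for some $Y\in2d\,\sld(\Z_p)$. Both $2n_j$
and $m_j+2m$ are at least $(j+2)m\ge n_{j+1}$. Lemma \ref{span}, applied to
$\gamma_j$ with $s=2m$, shows that $g$ is congruent modulo $p^{n_{j+1}}$ to an
element of $\Gamma$ of length at most $N(|\gamma_j|+2\ell(2m))$. Hence
\[
\ell(n_{j+1})\le\ell(n_j)+N\bigl(|\gamma_j|+2\ell(2m)\bigr).
\]
Summing over $j$, and using $n_2\le3m$ and $n_J\ge Jm$, we obtain
\eqref{eq:cover}.
\end{proof}

The proof of Theorem \ref{gap} requires two results from the literature. The
first one is the uniform exponential growth established by Breuillard
\cite[Theorem 1.1 and Corollary 1.2]{Br}, on the basis of his height gap theorem
\cite{Br2}.

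\begin{lem}\label{growth}
For every $e\ge1$, there is $\eta=\eta(e)>0$ with the following property. If a
finite symmetric subset $F$ of $\GL_e(\C)$ contains $1$ and generates a group
which is not virtually solvable, then the set $F^L$ of products of $L$ elements
of $F$ has at least $(1+\eta)^L$ elements, for every $L\ge1$.
\end{lem}

The second one is the case $g=1$ of the strong arithmetic Nullstellensatz of
D'Andrea, Krick and Sombra, which is the second theorem in the introduction of
\cite{DKS}.

\begin{lem}\label{nss}
Let $V\subset\mathbb A^{\nu}$ be a variety defined over $\Q$, of pure dimension at
most $t$. Let $f_1,\ldots,f_s$ be non-constant integer polynomials, of degree at
most $L$ and with coefficients at most $\exp(L)$ in absolute value, which have no
common zero in $V(\overline\Q)$. Then there are a non-zero integer $H$ and
integer polynomials $g_1,\ldots,g_s$ such that $H=g_1f_1+\cdots+g_sf_s$ on $V$
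and
\[
\deg g_i\ll_V L^{t+1},\qquad\log|H|\ll_V L^{t+1}\log(2s).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $e=d^2$. Unless otherwise indicated, the implied constants depend only on
$d$. We start by constructing a variety which depends only on $d$.

A virtually solvable subgroup of $\GL_e(\C)$ has a solvable normal subgroup whose
index and derived length are bounded in terms of $e$; see
\cite[Chapters 3 and 10]{We}. Hence some non-trivial word $u_*(a,b)$ is equal to
$1$ on all virtually solvable subgroups of $\GL_e(\C)$. Indeed, it suffices to
take it deep enough in the derived series of the free group
$\langle a^{j!},b^{j!}\rangle$, with $j$ large.

To $(x,y)\in\SL_d\times\SL_d$ we attach the matrices $a=x$ and $b=yxy^{-1}$.
Consider the condition $u_*(a,b)\ne1$, and the condition that the words in $a,b$
span the algebra of $d\times d$ matrices. Both are Zariski open. The first one
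holds for some $(x,y)$, because $u_*(x,yxy^{-1})$ is a non-trivial word. So does
the second one: take $a$ diagonal with distinct eigenvalues, and a conjugate $b$
of $a$ with no zero entry. As $\SL_d(\Z)$ is Zariski dense in $\SL_d$, both
conditions hold at some point $(x_0,y_0)$ of $\SL_d(\Z)^2$.

Fix words $u_1,\ldots,u_e$ in $a,b$ whose values at $(x_0,y_0)$ form a basis of
the matrix algebra. Let $R(x,y)$ be the determinant of the matrices $u_i(a,b)$
with respect to the standard basis. It is an integer polynomial in the entries
of $x$ and $y$. Where $R\ne0$, let $\rho(u)$ be the $e\times e$ matrix of the left
multiplication by $u(a,b)$ in the basis $u_1(a,b),\ldots,u_e(a,b)$. Then $\rho$ is
a representation of the free group and, by Cramer's rule, the entries of
$R\,\rho(u)$ are integer polynomials. Choose an entry $Q$ of $\rho(u_*)-1$ which
does not vanish at $(x_0,y_0)$. Put $P=R^2Q$, the product of the integer
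polynomials $R$ and $RQ$. On the open set where $P\ne0$, consider the morphism
\[
\psi(x,y)=\bigl(\rho(a),\rho(a^{-1}),\rho(b),\rho(b^{-1}),1/Q\bigr)
\in\mathbb A^{\nu},\qquad\nu=4e^2+1 .
\]
The coordinates of $P\psi$ are integer polynomials. Let $V$ be the Zariski
closure of the image of $\psi$. It is irreducible and defined over $\Q$.

The fibre of $\psi$ through $(x,y)$ contains all the points
$(gxg^{-1},gyzg^{-1})$, where $g$ runs through $\SL_d$ and $z$ through the
centralizer of $x$ in $\SL_d$. This centralizer has dimension at least $d-1$.
Since $a$ and $b$ generate the matrix algebra, such a point determines $g$ up to
the finite centre, and then determines $z$. Therefore
\[
\dim V\le2(d^2-1)-(d^2-1)-(d-1)=t .
\]

For a reduced word $u$, let $F_u$ be the matrix of integer polynomials on
$\mathbb A^{\nu}$ obtained by substituting the four blocks of coordinates for
$a,a^{-1},b,b^{-1}$ in $u$, and subtracting $1$. Thus $F_u\circ\psi=\rho(u)-1$.
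At every point of $V$, the four blocks have the form $A,A^{-1},B,B^{-1}$, and the
last coordinate is the inverse of an entry of $F_{u_*}=u_*(A,B)-1$. Hence the
group $\langle A,B\rangle$ is never virtually solvable.

Next, we find $x,y\in\Gamma$ such that
\begin{equation}\label{eq:escape}
|x|\ll1,\qquad|y|\ll1,\qquad|P(x,y)|_p\gg1 .
\end{equation}
Let $k$ be such that $2^k>|P(x_0,y_0)|$. If $p$ divides $P(x_0,y_0)$, then
$G/G_k$ has bounded order, and we take $x$ and $y$ congruent to $x_0$ and $y_0$
modulo $p^k$. Otherwise, we use the standard argument for escaping from a
subvariety. Let $W$ be the space of functions $\SL_d(\F_p)^2\to\F_p$ given by
polynomials of degree at most $\deg P$. It is stable under left translations, it
has bounded dimension, and $P$ defines a non-zero element of it. Let $W_i$ be the
subspace of functions which vanish on the ball of radius $i$ for the generators
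$(s^{\pm1},1)$ and $(1,s^{\pm1})$, with $s\in S$. We have $W_i=W_{i+1}$ for some
$i\le\dim W$. Then $W_i$ is stable under left translation by the generators and
its elements vanish at the identity, so $W_i=0$. Thus $P$ is non-zero modulo $p$
at some point of this ball, which gives \eqref{eq:escape}.

From now on, $a$ and $b$ are the elements of $\Gamma$ attached to this pair, and
$\omega=\psi(x,y)\in V(\Q_p)$. By \eqref{eq:escape}, the coordinates of $\omega$
have bounded $p$-adic absolute values, and $|R(x,y)|_p\gg1$. Cramer's rule then
shows that every entry $f$ of $F_u$ satisfies
\begin{equation}\label{eq:small}
|f(\omega)|_p\ll p^{-v(u(a,b))}.
\end{equation}

Let $L$ be the least integer such that $(1+\eta)^L>p^{me}$, where $\eta$ is given
by Lemma \ref{growth}. Then $L\ll m\log p$. Let $\mathcal R$ be the set of
non-empty reduced words $u$ of length at most $2L$ such that $v(u(a,b))\ge m$.

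We claim that the entries of the matrices $F_u$, for $u\in\mathcal R$, have no
common zero in $V(\overline\Q)$. Suppose that there is one, with blocks
$A,A^{-1},B,B^{-1}$. If two words $u,u'$ of length at most $L$ satisfy
$u(a,b)\equiv u'(a,b)\pmod{p^m}$, then $u^{-1}u'$ reduces to the empty word or to
an element of $\mathcal R$, and so $u(A,B)=u'(A,B)$. Hence
$\{1,A^{\pm1},B^{\pm1}\}^L$ has at most $p^{me}$ elements. This contradicts Lemma
\ref{growth}.

These entries are non-constant polynomials of degree at most $2L$, whose
coefficients are at most $d^{4L}$ in absolute value. Select among them a basis
$f_1,\ldots,f_s$ of their linear span, so that $s\le(2L+1)^{\nu}$. We apply Lemma
\ref{nss}, with a constant multiple of $L$ in place of $L$. The resulting
identity holds modulo the ideal of $V$, so it can be evaluated at $\omega$. We get
\[
\frac1{|H|}\le|H|_p\le\exp\bigl(O(L^{t+1})\bigr)\max_{1\le i\le s}|f_i(\omega)|_p .
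\]
In view of \eqref{eq:small}, there is $u\in\mathcal R$ for which $\gamma=u(a,b)$
satisfies
\[
v(\gamma)\log p\ll L^{t+1}\log(2L)\ll_{d,\kappa}(m\log p)^{\kappa}.
\]
We have $v(\gamma)\ge m$ by the definition of $\mathcal R$, and
$|\gamma|\ll L\ll m\log p$ by \eqref{eq:escape}.
\end{proof}

It remains to give the promised proof of Yehuda's estimate.

\begin{proof}[Proof of \eqref{eq:words} for $d=2$]
Since $\SU(2)$ is a real form of $\SL_2(\C)$, orders of vanishing can be computed
on $\SU(2)$, which we identify with the group of unit quaternions. If $a$ and $b$
are conjugate, then the sum and the difference of their imaginary parts are
orthogonal. After a simultaneous conjugation, we thus have
\[
a=c+\xi\qi+\zeta\qj,\qquad b=c+\xi\qi-\zeta\qj .
\]
Conjugation by $\qi$, $\qj$, $\qk$ sends $(a,b)$ to $(b,a)$, $(b^{-1},a^{-1})$,
$(a^{-1},b^{-1})$, respectively. Hence the conjugate of a word in $a,b$ by any of
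these three quaternions is a word in $a,b$ of the same length, which does not
depend on $c,\xi,\zeta$.

For a unit quaternion $q=q_0+q_1\qi+q_2\qj+q_3\qk$, we have
\begin{equation}\label{eq:quaternion}
q\,\qi\,q\,\qi^{-1}=1-2q_1^2+2q_0q_1\qi+2q_1q_3\qj-2q_1q_2\qk ,
\end{equation}
and similar identities hold for $\qj$ and $\qk$. We start from the word
\[
U_0=a^2b=c(1-4\xi^2)+(4c^2-1)\xi\qi+\zeta\qj-4c\,\xi\zeta\qk .
\]
Let $\varepsilon$ be the distance from $a$ to $1$. Suppose that the three
imaginary coordinates of a word $U_j$ are, in some order,
$O_j(\varepsilon^{A_j})$, $O_j(\varepsilon^{B_j})$ and $O_j(\varepsilon^{C_j})$,
with $A_j\le B_j\le C_j$. For $j=0$, this holds with the exponents $(1,1,2)$. Let
$\mathbf e\in\{\qi,\qj,\qk\}$ correspond to the last of these coordinates, and
put $U_{j+1}=U_j\,\mathbf e\,U_j\,\mathbf e^{-1}$. By \eqref{eq:quaternion}, we
may take
\[
(A_{j+1},B_{j+1},C_{j+1})=(C_j,\ A_j+C_j,\ B_j+C_j).
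\]
The matrix of this recurrence has non-negative entries and admits the positive
eigenvector $(1,1+1/\lambda,\lambda)$, with eigenvalue $\lambda$. Hence
$A_j\gg\lambda^j$.

If $\xi$ and $\zeta$ are non-zero and small enough, and $c>0$, then the same
identities show that no coordinate of $U_j$ vanishes. So $U_j$ is a non-trivial
word, of length at most $3\cdot2^j$. The word $w=U_j(x,yxy^{-1})$ is therefore
non-trivial, and it satisfies $|w|\le9\cdot2^j$ and $r_2(w)\ge A_j\gg\lambda^j$.
\end{proof}

\end{document}
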